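\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hspace*{\fill}$\square$\medskip}
\def\pp{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\Gr{{\rm Gr}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc A degree formula for the ramification map\\[4pt] of surface scrolls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Deopurkar, Duryev and Patel asked how many linear projections of a rational normal scroll
have a given general ramification divisor. The map sending
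a projection to its ramification divisor is identified, in every dimension, with the polar map
of a block Hankel determinant. Its degree is then found explicitly for every smooth surface
scroll. For the balanced scroll of degree $d$ it is the number of Baxter permutations of $d-2$
letters, as computer experiments had suggested. This solves the enumerative problem for all
smooth surfaces of minimal degree.
\end{abstract}

\section*{Introduction}

A general linear projection of a smooth $r$-dimensional variety $X\subset\pp^n$ onto $\pp^r$ is
ramified along a member of the linear system $|K_X+(r+1)H|$, where $H$ is the hyperplane class.
One obtains a rational map
$$\rho_X:\Gr(r+1,n+1)\dasharrow |K_X+(r+1)H|,$$
the {\em projection-ramification map}. Its generic finiteness was studied by Flenner and
Manaresi (\cite{FM}). Later Deopurkar, Duryev and Patel (\cite{DDP}) observed that source and
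target have the same dimension when $X$ has minimal degree, and posed the problem of finding
$\deg\rho_X$ for rational normal scrolls.

For a rational normal curve, $\rho_X$ is the Wronski map and its degree is a Catalan number
(\cite{Gold}). In higher dimension $\rho_X$ is in general not a morphism, so its degree is no longer a
Schubert number. As to surfaces, \cite{DDP} proves that the degree is $3$ for the Veronese surface,
$1$ for the scrolls $S(1,b)$ and $2$ for $S(2,2)$. A few further values were found there by computer.
Those of the balanced scrolls,
$$1,\ 1,\ 2,\ 6,\ 22,\ 92,\ 422,$$
agree with the numbers of Baxter permutations. To our knowledge no general formula has been
proved, for the balanced scrolls or for the others.

This work supplies one. For $X=S(a,b)$, with $1\leq a\leq b$ and $m=a+b-2\geq 1$, we prove that
$$\deg\rho_X=\sum_{l=0}^{a-1}\ \sum_{j=0}^{m-2l}(-1)^{m-j}\,2^j\binom{m+l}{j}f^{(m-l-j,\,l,\,l)},$$
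where $f^\lambda$ counts the standard Young tableaux of shape $\lambda$. We also prove that this is
the $m$th Baxter number when $b-a\leq 1$.

One step of the proof invokes the birationality criterion of D\'oria, Hassanzadeh and Simis
(\cite{DHS}), which grew out of \cite{SUV}. Equations of a graph that are linear in the source
variables form a matrix over the target, the Jacobian dual matrix. Its rank decides birationality and
its kernel gives the inverse. Here the criterion is applied not to $\rho_X$ but to an auxiliary map, which
replaces the Grassmannian by a projective space and turns $\rho_X$ into a polar map. The degree
becomes an Euler characteristic, and this is evaluated by exchanging the two sets of
variables in a bilinear system.

For curves, the passage to a polar map amounts to the classical fact that the inverse of a Hankel
matrix is a Bezoutian (\cite{HR}); its relation to the Grassmannian appears in \cite{MSUZ}. The
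order of the integrations below was suggested by the Fourier expansion of automorphic functions on
${\rm GL}_3$ (see \cite{Lau}), although no result of that theory is used.

\medskip

There are two sections.

The first one constructs the polar model, for scrolls of any dimension, and derives the formula for
surfaces. Its main results are Theorem~\ref{polar} and Theorem~\ref{main}.

The second one evaluates the formula in the balanced case (Theorem~\ref{baxter}). It ends with
scrolls of dimension at least three, for which we obtain a reduction but no explicit formula.

\section{A formula for the degree}

The ground field is $\CC$. We write $S=\CC[s,t]$, with graded pieces $S_n$, and $\pp(V)$ for the
space of lines in a vector space $V$. A rational map between varieties of the same dimension has
degree $0$ if it is not dominant.

\subsection{Preamble: the Euler characteristic of a trilinear hypersurface}

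We integrate constructible functions against the topological Euler characteristic $\chi$.
Such integrals may be computed fiber by fiber (\cite{Viro}). Recall also that a variety with a
torus action has the same Euler characteristic as its fixed locus. Two deeper results are needed.

\begin{Theorem}[{\cite[Theorem 1]{DP}}]\label{DP}
Let $\Theta$ be a nonconstant form in $N+1$ variables and let $L\subset\pp^N$ be a general
hyperplane. The polar map of $\Theta$ has degree $(-1)^N\chi(\{\Theta\neq 0\}\setminus L)$.
\end{Theorem}

\begin{Theorem}[\cite{PP}]\label{PP}
Let $Y$ be a member of a very ample complete linear system on a smooth projective variety, and let
$Y'$ be a general member. If $M_y$ denotes the Milnor fiber of $Y$ at $y$, then
$$\chi(Y')=\chi(Y)+\int_{Y\setminus Y'}\big(\chi(M_y)-1\big)\,d\chi .$$
\end{Theorem}

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $z_1,z_2,z_3$, and set
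$$h=\prod_{\alpha=1}^3\frac1{1-z_\alpha},\qquad q=e_2-2e_3 .$$
Direct expansion gives
\begin{equation}\label{oneq}
1-q=\prod_\alpha(1-z_\alpha)\cdot\Big(1+\sum_\alpha\frac{z_\alpha}{1-z_\alpha}\Big).
\end{equation}
The coefficient of $z^n=z_1^{n_1}z_2^{n_2}z_3^{n_3}$ in a series $f$ is denoted $[z^n]f$.

\begin{Proposition}\label{trilinear}
Let $p_1,\ldots,p_k\in\CC$ be distinct, $k\geq2$, and let $n_1,n_2,n_3\geq 0$ have sum at least
$k-1$. For general $c_1,\ldots,c_k\in\CC$ put $\eta(G)=\sum_i c_i\,G(p_i,1)$. Then the Euler
characteristic of
$$\big\{(D_1,D_2,D_3)\in \pp(S_{n_1})\times\pp(S_{n_2})\times\pp(S_{n_3})\ :\ \eta(D_1D_2D_3)\neq0\big\}$$
equals $[z^n]\,h\,(1+q+\cdots+q^{k-1})$.
\end{Proposition}
\demo
Call $P$ the product of the three projective spaces. Since $\eta$ is nonzero on $S_{n_1+n_2+n_3}$, the
equation $\eta(D_1D_2D_3)=0$ defines a divisor $Y$ of type $(1,1,1)$. Let $Y'$ be a general divisor
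of this type. By the adjunction formula, $\chi(P\setminus Y')$ is the coefficient of $x^n$ in
$\prod_\alpha(1+x_\alpha)^{n_\alpha+1}/(1+x_1+x_2+x_3)$. Write this coefficient as a residue and
substitute $x_\alpha=z_\alpha/(1-z_\alpha)$. Using (\ref{oneq}) one gets
\begin{equation}\label{smooth}
\chi(P\setminus Y')=[z^n]\,\frac{h^2}{1+\sum_\alpha z_\alpha/(1-z_\alpha)}=[z^n]\,\frac{h}{1-q}.
\end{equation}

Next consider the singularities of $Y$. By Bertini's theorem they lie in the locus where
$D_1D_2D_3$ vanishes at every $p_i$. The divisors $\{D_\alpha(p_i,1)=0\}$ have normal crossings,
because any $n_\alpha+1$ evaluations are independent on $S_{n_\alpha}$. So at a point $y$ of that locus
there are analytic coordinates in which $Y$ has an equation $\mu_1+\cdots+\mu_k$, where the $\mu_i$ are
squarefree monomials in disjoint sets of variables. The degree of $\mu_i$ is the number of
$D_\alpha$ vanishing at $p_i$.

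If some $\mu_i$ is linear, then $Y$ is smooth at $y$ and $\chi(M_y)=1$. Suppose that none is.
The equation is weighted homogeneous, so $M_y$ has the homotopy type of the affine hypersurface
$\sum\mu_i=1$. The torus of those rescalings of the variables which preserve every $\mu_i$ has no fixed
point on this hypersurface. Hence $\chi(M_y)=0$. Now Theorem~\ref{PP} gives
$$\chi(P\setminus Y)=\chi(P\setminus Y')-\chi(Z\setminus Y'),$$
where $Z$ is the set on which, for every $i$, at least two of the $D_\alpha$ vanish at $p_i$.

Let $\xi_{i\alpha}$ be the indicator function of $\{D_\alpha(p_i,1)=0\}$. The indicator function of $Z$ is
$\prod_{i} q(\xi_{i1},\xi_{i2},\xi_{i3})$. In its expansion, a monomial of multidegree $\nu$ is
the indicator function of a product of linear spaces of dimensions $n_\alpha-\nu_\alpha$, empty if
one of these is negative. Applying (\ref{smooth}) to each product yields
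$\chi(Z\setminus Y')=[z^n]\,q^kh/(1-q)$, and the statement follows.
\QED

\subsection{Preliminaries on projections of scrolls}

Let $E=\OO(a_1)\oplus\cdots\oplus\OO(a_r)$ be a bundle on $\pp^1$, with all $a_i\geq1$ and
$d=\sum a_i\geq 2$. Let $X=S(a_1,\ldots,a_r)\subset\pp^{d+r-1}$ be the associated scroll. Set
$$W=H^0(E),\qquad V=H^0(E(d-2)),\qquad N=(r+1)(d-1).$$
Then $\dim W=d+r$ and $\dim V=N+1$. Both $\Gr(r+1,W)$ and $\pp(V)=|K_X+(r+1)H|$ have
dimension $N$.

\subsubsection*{The ramification divisor}

A general $\Lambda\in\Gr(r+1,W)$ generates $E$. Arrange a basis $w_0,\ldots,w_r$ of $\Lambda$ as the
columns of an $r\times(r+1)$ matrix, and let $\lambda_0,\ldots,\lambda_r\in S_d$ be its signed
maximal minors. There is an exact sequence
\begin{equation}\label{HB}
0\longrightarrow\OO(-d)\stackrel{\lambda}{\longrightarrow}\Lambda\otimes\OO\longrightarrow E\longrightarrow0 .
\end{equation}
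From $\sum\lambda_jw_j=0$ and Euler's relation one gets
$s\sum\lambda_j\partial_sw_j+t\sum\lambda_j\partial_tw_j=0$. Therefore
\begin{equation}\label{ram}
\sum_j\lambda_j\,\partial_sw_j=t\,R(\Lambda)\quad\mbox{for some } R(\Lambda)\in V .
\end{equation}
On the chart $t=1$, the cone over $X$ has coordinates $s$ and $y=(y_1,\ldots,y_r)$, and the projection
is given by the functions $y\cdot w_j$. Expanding their Jacobian determinant along the row of
$s$-derivatives gives $y\cdot R(\Lambda)$. Thus $\rho_X(\Lambda)=[R(\Lambda)]$.

\subsubsection*{Hankel matrices}

A functional $\eps\in V^*$ defines two pairings, both by the rule $(u,g)\mapsto\eps(gu)$:
$$H_0(\eps):W\times S_{d-2}\to\CC,\qquad H_1(\eps):H^0(E(-1))\times S_{d-1}\to\CC .$$
In monomial bases each consists of $r$ stacked Hankel blocks in disjoint sets of coordinates of $\eps$.
The second one is a $d\times d$ matrix, with blocks of sizes $a_i\times d$.

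\begin{Definition}\rm
The {\sc block Hankel determinant} of $E$ is the form $\Theta_E(\eps)=\det H_1(\eps)$ on $V^*$.
Its polar map goes from $\pp(V^*)$ to $\pp(V)$.
\end{Definition}

\subsection{The Jacobian dual matrix and the polar model}

We recall the main theorem of \cite{DHS} for a rational map with source $\pp^N$. Take the
bihomogeneous equations of the graph which are linear in the source variables, and form their matrix
of coefficients over the coordinate ring of the image. This matrix has rank at most $N$. The map is
birational onto its image if and only if the rank is $N$, and then the kernel represents the inverse.

The relevant equations for us are
\begin{equation}\label{bilinear}
\eps(gw)=0\qquad (g\in S_{d-2},\ w\in\Lambda).
\end{equation}
As a linear system in $w$ they have the matrix $H_0(\eps)$. As a linear system in $\eps$ they have the
matrix of the multiplication map $S_{d-2}\otimes\Lambda\to V$.

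\begin{Proposition}\label{birational}
The rule $\eps\mapsto\{w\in W:\eps(S_{d-2}\,w)=0\}$ defines a birational map
$\mathfrak{G}:\pp(V^*)\dasharrow\Gr(r+1,W)$. Moreover $\Theta_E\neq0$.
\end{Proposition}
\demo
Let $\Lambda$ generate $E$. Twisting (\ref{HB}) by $d-2$ gives an exact sequence
$$0\longrightarrow S_{d-2}\otimes\Lambda\longrightarrow V\stackrel{\eps_\Lambda}{\longrightarrow}
H^1(\OO(-2))=\CC\longrightarrow0 .$$
Connecting maps commute with multiplication by forms. So, by Serre duality, $H_0(\eps_\Lambda)$ and
$H_1(\eps_\Lambda)$ are the connecting maps
$$W\to H^1(\OO(-d))=S_{d-2}^*,\qquad H^0(E(-1))\to H^1(\OO(-d-1))=S_{d-1}^*$$
of (\ref{HB}) and of its twist by $-1$. The first is surjective with kernel $\Lambda$. Hence
$\mathfrak G$ is defined at $\eps_\Lambda$ and takes the value $\Lambda$ there, so it is dominant. The
second is bijective, since $\OO(-1)$ has no cohomology. Hence $\Theta_E(\eps_\Lambda)\neq0$.

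The space $\Lambda$ is spanned by contractions of its Pl\"ucker vector, so (\ref{bilinear}) gives
equations of bidegree $(1,1)$ of the graph of $\mathfrak G$. By the exact sequence above, their matrix
with respect to $\eps$ has rank $N$ and kernel $\CC\eps_\Lambda$. By the criterion, $\mathfrak G$ is
birational with inverse $\Lambda\mapsto[\eps_\Lambda]$.
\QED

\begin{Theorem}\label{polar}
The composite $\rho_X\circ\mathfrak{G}$ is the polar map of $\Theta_E$. In particular,
$\deg\rho_X$ is the degree of this polar map.
\end{Theorem}
\demo
Let $\Lambda$ generate $E$ and put $\eps=\eps_\Lambda$. Choose bases $u_1,\ldots,u_d$ of $H^0(E(-1))$ and
$g_1,\ldots,g_d$ of $S_{d-1}$ such that $\eps(g_iu_j)=\delta_{ij}$. The derivative of the determinant
at the identity is the trace. Hence the polar map sends $[\eps]$ to the class of $\sum_ig_iu_i\in V$.

Consider the tensor
$$\tau=\sum_i\,(su_i\otimes tg_i-tu_i\otimes sg_i)\in W\otimes S_d .$$
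It is nonzero, being the product of $\sum u_i\otimes g_i$ by $s\otimes t-t\otimes s$ in a free
$S\otimes S$-module. Note that $\sum_i\eps(gu_i)g_i=g$ for all $g\in S_{d-1}$. So, for $f\in S_{d-2}$, applying
$w\mapsto\eps(fw)$ to the first factor of $\tau$ gives $t(sf)-s(tf)=0$. By
Proposition~\ref{birational} this means that $\tau=\sum_jw_j\otimes\nu_j$ for some $\nu_j\in S_d$.

Multiplying the two factors of $\tau$ gives $\sum\nu_jw_j=0$. By (\ref{HB}), $\nu=c\lambda$ for a scalar
$c\neq0$. Finally, apply $\partial_s$ to the first factor of $\tau$ and then multiply. The terms
containing $\partial_su_i$ cancel, and one is left with
$$c\sum_j\lambda_j\,\partial_sw_j=t\sum_ig_iu_i .$$
By (\ref{ram}), $\sum g_iu_i=c\,R(\Lambda)$.
\QED

We now read the equations of the kernel of $H_1(\eps)$ as equations in $\eps$. For a subspace
$U\subset H^0(E(-1))$, let $F_U\subset E(-1)$ be the subsheaf that it generates. An element $R\in V$ is
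viewed as a map $\OO(1-d)\to E(-1)$.

\begin{Proposition}\label{subsheaves}
For general $R\in V$,
$$\deg\rho_X=(-1)^{N+1}\sum_{i=0}^d(-1)^i\,\chi\big\{U\in\Gr(i,H^0(E(-1)))\ :\ {\rm Im}\,R\subset F_U\big\}.$$
\end{Proposition}
\demo
Identify the complement of the hyperplane $\eps(R)=0$ in $\pp(V^*)$ with the affine space
$\mathbb A=\{\eps:\eps(R)=1\}$. For a vector space $K$, the sum $\sum_i(-1)^i\chi(\Gr(i,K))$ is $1$ if
$K=0$ and $0$ otherwise. Apply this to the kernel of $H_1(\eps)$ in $H^0(E(-1))$. By
Theorems~\ref{DP} and~\ref{polar},
$$(-1)^N\deg\rho_X=\sum_i(-1)^i\chi\big\{(U,\eps)\in\Gr(i,H^0(E(-1)))\times\mathbb A\ :\ \eps(S_{d-1}U)=0\big\}.$$
The fiber over $U$ is empty if $R\in S_{d-1}U$, and is an affine space otherwise. Since
$\sum_i(-1)^i\binom di=0$, the right side equals $-\sum_i(-1)^i\chi\{U:R\in S_{d-1}U\}$.

It remains to see that $S_{d-1}U=H^0(F_U(d-1))$. The quotient $E(-1)/F_U$ is globally generated, so
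$\deg F_U\leq d-r$. The kernel of $U\otimes\OO\to F_U$ is a sum of line bundles of nonpositive degrees
adding up to $-\deg F_U$. Its twist by $d-1$ therefore has no $H^1$, as required.
\QED

\subsection{The formula for surfaces and its proof}

Put $\Delta=(z_1-z_2)(z_1-z_3)(z_2-z_3)$. For a symmetric power series $f$ in $z_1,z_2,z_3$, write
$$\langle f\rangle_m=[z_1^{m+2}z_2^{m+1}z_3^{m}]\,\Delta f .$$
This is the coefficient of the Schur polynomial $s_{(m,m,m)}=e_3^m$ in the Schur expansion of $f$.

\begin{Theorem}\label{main}
Let $X=S(a,b)$, with $1\leq a\leq b$ and $m=a+b-2\geq1$. Then
\begin{align*}
\deg\rho_X&=(-1)^m\big\langle h\,(1+q+\cdots+q^{m+a-1})\big\rangle_m\\
&=\sum_{l=0}^{a-1}\ \sum_{j=0}^{m-2l}(-1)^{m-j}\,2^j\binom{m+l}{j}f^{(m-l-j,\,l,\,l)} ,
\end{align*}
where $f^{(0,0,0)}=1$.
\end{Theorem}
\demo
Here $d=m+2$ and $N=3m+3$. Take a general $R=(R_1,R_2)\in V=S_{m+a}\oplus S_{m+b}$. As $R_1$ and
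$R_2$ are coprime, there is an exact sequence
$$0\longrightarrow\OO(1-d)\stackrel{R}{\longrightarrow}E(-1)\stackrel{\pi}{\longrightarrow}\OO(2m+1)\longrightarrow0,
\qquad \pi(u_1,u_2)=R_1u_2-R_2u_1 .$$
For $D\in\pp(S_j)$ let $F_D\subset E(-1)$ be the inverse image under $\pi$ of the multiples of $D$.
It is a bundle of rank $2$ and degree $m-j$.

\medskip

{\sc Step 1: an integral over divisors.}
The subsheaves of $E(-1)$ containing ${\rm Im}\,R$ are the $F_D$ and ${\rm Im}\,R$ itself, and the
latter is not globally generated. So every $U$ counted in Proposition~\ref{subsheaves} has $F_U=F_D$
for a unique $D$, namely the greatest common divisor of $\pi(U)$. Integrating along the constructible
map $U\mapsto D$ gives
\begin{equation}\label{step1}
(-1)^m\deg\rho_X=\sum_{j\geq 0}\int_{\pp(S_j)}\omega(F_D)\,d\chi,
\end{equation}
where $\omega(F)=\sum_i(-1)^i\chi\{U\in\Gr(i,H^0(F)):U\mbox{ generates }F\}$.

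Let $F=\OO(n)\oplus\OO(n')$. The torus rescaling $s$ and the two summands acts on $H^0(F)$ with
distinct weights, and it preserves the property of generating $F$. Its fixed subspaces are those spanned
by monomials. Such a subspace generates $F$ exactly when $n,n'\geq0$ and it contains $s^n,t^n$ in the
first summand and $s^{n'},t^{n'}$ in the second. Hence $\omega(F)=v(n)v(n')$, where $v(0)=-1$, $v(1)=1$
and $v$ vanishes elsewhere.

Thus $\omega$ takes the values $1,-1,1$ on $\OO^2$, $\OO\oplus\OO(1)$, $\OO(1)^2$, and is zero on all
other bundles of rank $2$. Put $\gamma_i=h^0(F(-i))$. Since $\gamma_i-\gamma_{i+1}$ is the number of
summands of degree at least $i$, one has
\begin{equation}\label{omega}
\omega(F)=\begin{cases}
1-\gamma_1+\gamma_2&\mbox{if }\deg F=0,\\
-(1-\gamma_2+\gamma_3)&\mbox{if }\deg F=1,\\
1-\gamma_2+\gamma_3&\mbox{if }\deg F=2,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
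In particular only $j=m,\,m-1,\,m-2$ contribute to (\ref{step1}).

\medskip

{\sc Step 2: the socle functional.}
The ring $S/(R_1,R_2)$ is an Artinian complete intersection of socle degree $3m$. Set $k=m+a$. The
polynomial $R_1(s,1)$ has $k$ distinct roots $p_1,\ldots,p_k$. Define a functional on $S_{3m}$ by
$$\eta(G)=\sum_{i=1}^k\frac{G(p_i,1)}{\partial_sR_1(p_i,1)\,R_2(p_i,1)} .$$
It is nonzero because $k\leq3m+1$. It kills the multiples of $R_1$. By Lagrange interpolation it also
kills $R_2S_{k-2}$, which is the space of multiples of $R_2$ in degree $3m$. So $\eta$ spans the dual
of the socle, and Gorenstein duality says that, for $G\in S_n$,
\begin{equation}\label{gor}
G\in(R_1,R_2)\iff\eta(G\,S_{3m-n})=0 .
\end{equation}
Since $\deg R_2\geq k-1$, the values $R_2(p_i,1)$ can be prescribed at will once $R_1$ is fixed. Hence
the coefficients of $\eta$ are general, and Proposition~\ref{trilinear} applies to all triples with
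$n_1+n_2+n_3=3m$. Denote by
$$A(n_1,n_2,n_3)=[z^n]\,h\,(1+q+\cdots+q^{k-1})$$
the Euler characteristic computed there. It is symmetric in its arguments, and is zero if one of them
is negative.

\medskip

{\sc Step 3: integrating $\gamma_i$.}
For $i\geq1$ the map $\pi$ identifies $H^0(E(-1-i))$ with $(R_1,R_2)_{2m+1-i}$, and it identifies
$H^0(F_D(-i))$ with the multiples of $D$ in that space. Put $j'=2m+1-i-j$. Since
$\gamma_i(F)=\chi(\pp H^0(F(-i)))$, it follows from (\ref{gor}) that
$$\int_{\pp(S_j)}\gamma_i(F_D)\,d\chi=\chi\big\{(D,D')\in\pp(S_j)\times\pp(S_{j'}):\eta(DD'S_{m-1+i})=0\big\}.$$
For fixed $(D,D')$, the set of $D''\in\pp(S_{m-1+i})$ with $\eta(DD'D'')\neq0$ is empty if this
condition holds, and is an affine space otherwise. Therefore
\begin{equation}\label{step3}
\int_{\pp(S_j)}\gamma_i(F_D)\,d\chi=(j+1)(j'+1)-A(j,j',m-1+i).
\end{equation}
In the six cases needed one has $j'\geq0$ and $j\geq-1$, and for $j=-1$ both sides vanish.

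Insert (\ref{omega}) and (\ref{step3}) in (\ref{step1}). In the integral of
$1-\gamma_i+\gamma_{i+1}$, the terms without $A$ add up to $(j+1)\big(1-(j'+1)+j'\big)=0$. What remains is
\begin{align*}
(-1)^m\deg\rho_X={}&A(m,m,m)-A(m,m-1,m+1)\\
&-A(m-1,m,m+1)+A(m-1,m-1,m+2)\\
&+A(m-2,m+1,m+1)-A(m-2,m,m+2).
\end{align*}
By the symmetry of $A$, these are the contributions of the six monomials of $\Delta$ to
$\langle h(1+\cdots+q^{k-1})\rangle_m$. This proves the first equality.

\medskip

{\sc Step 4: the expansion.}
Write $q^{m+l}=\sum_j(-2)^j\binom{m+l}{j}e_2^{m+l-j}e_3^j$, for $-m\leq l\leq a-1$. Let $C=\CC^3$ be the
standard representation of ${\rm GL}_3$. Then $e_2$, $e_3$ and $h$ are the characters of
$C^*\otimes\det$, $\det$ and ${\rm Sym}\,C$. So $\langle h\,e_2^{m+l-j}e_3^j\rangle_m$ is the multiplicity
of ${\rm Sym}^{m-2l-j}C\otimes\det^{l}$ in $C^{\otimes(m+l-j)}$. By Schur--Weyl duality it equals
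$f^{(m-l-j,l,l)}$ if $l\geq0$ and $j\leq m-2l$, and is zero otherwise. The second equality follows.
\QED

\begin{Example}\rm
The first values of $\deg\rho_X$ for $X=S(a,d-a)$ are as follows.
$$\begin{array}{c|cccccc}
 &d=3&d=4&d=5&d=6&d=7&d=8\\ \hline
a=1&1&1&1&1&1&1\\
a=2& &2&6&17&43&100\\
a=3& & & &22&92&380\\
a=4& & & & & &422
\end{array}$$
For $d=8$, for instance, the inner sums for $l=0,1,2,3$ are $1,\,99,\,280,\,42$.
\end{Example}

Apart from the plane, the only other smooth surfaces of minimal degree are the quadric and the
Veronese surface. For these the degrees are $1$ and $3$ (\cite{DDP}).

\section{Balanced scrolls and Baxter numbers}

\subsection{Combinatorial preliminaries}

By \cite{CGHK}, the number of Baxter permutations of $m\geq 1$ letters is
$$B_m=\sum_{k=0}^{m-1}\frac{\binom{m+1}{k}\binom{m+1}{k+1}\binom{m+1}{k+2}}{\binom{m+1}{1}\binom{m+1}{2}} .$$
By the hook-content formula, the $k$th summand is the value of the Schur function $s_{(3^k)}$ at $m-1$
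variables equal to $1$. The dual Jacobi--Trudi identity (\cite[I.3]{Mac}) then gives the known expression
\begin{equation}\label{baxdet}
B_m=\sum_{k\in\mathbb Z}\det\left[\binom{m-1}{k+j-i}\right]_{1\leq i,j\leq3}.
\end{equation}

We also need a classical case of MacMahon's master theorem (\cite{MM}), familiar from the enumeration
of derangements (\cite{EG}). Put
$$\zeta_1=\frac{-x_1}{x_2+x_3},\qquad\zeta_2=\frac{-x_2}{x_1+x_3},\qquad\zeta_3=\frac{-x_3}{x_1+x_2},$$
and let CT denote the constant term of a Laurent polynomial in $x_1,x_2,x_3$. If $M$ is the $3\times 3$
matrix with $0$ on the diagonal and $-1$ elsewhere, then $\det(I-{\rm diag}(z)M)=1-q$. So the master
theorem reads
\begin{equation}\label{master}
[z^n]\,\frac1{1-q}={\rm CT}\big(\zeta_1^{-n_1}\zeta_2^{-n_2}\zeta_3^{-n_3}\big)\qquad(n_1,n_2,n_3\geq0).
\end{equation}
Finally, since $\Delta f$ is antisymmetric when $f$ is symmetric, one has
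\begin{equation}\label{square}
[(z_1z_2z_3)^{m+2}]\,\Delta^2f=-6\,\langle f\rangle_m .
\end{equation}

Set $\Pi=(z_1+z_2)(z_1+z_3)(z_2+z_3)$.

\begin{Lemma}\label{first}
For $m\geq1$ one has $\big\langle h/(1-q)\big\rangle_m=(-1)^m\langle e_1^3\,\Pi^{m-1}\rangle_m$.
\end{Lemma}
\demo
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $1-z_1,1-z_2,1-z_3$. Then
$h=1/\sigma_3$, and $1-q=\sigma_2-2\sigma_3$ by (\ref{oneq}). The discriminant formula
$$\Delta^2=\sigma_2^2(\sigma_1^2-4\sigma_2)+\sigma_3(18\sigma_1\sigma_2-4\sigma_1^3-27\sigma_3)$$
can therefore be rewritten as
\begin{equation}\label{disc}
\Delta^2=(1-q)\,\sigma_2(\sigma_1^2-4\sigma_2)+\sigma_3Q,
\end{equation}
where $Q=2\sigma_2(\sigma_1^2-4\sigma_2)+18\sigma_1\sigma_2-4\sigma_1^3-27\sigma_3$. It follows that
$$\frac{\Delta^2h}{1-q}=\sum_\alpha\frac{\sigma_1^2-4\sigma_2}{1-z_\alpha}+\frac{Q}{1-q}.$$
Each term of the sum over $\alpha$ has degree at most $2$ in two of the variables, so it does not
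involve $(z_1z_2z_3)^{m+2}$. The polynomial $Q$ has degree at most $3\leq m+2$ in each variable, so
(\ref{master}) may be applied monomial by monomial. With (\ref{square}) this gives
$$-6\big\langle h/(1-q)\big\rangle_m={\rm CT}\big(Q(\zeta)\,(\zeta_1\zeta_2\zeta_3)^{-m-2}\big).$$

Now $1-\zeta_1=e_1(x)/(x_2+x_3)$, and similarly for the other indices. Thus
$\sum_\alpha(1-\zeta_\alpha)^{-1}=2$, which says that $1-q$ vanishes at $\zeta$. Moreover
$$\sigma_3(\zeta)=\frac{e_1(x)^3}{\Pi(x)},\qquad
\Delta(\zeta)^2=\frac{e_1(x)^6\Delta(x)^2}{\Pi(x)^4},\qquad
\zeta_1\zeta_2\zeta_3=-\frac{x_1x_2x_3}{\Pi(x)} .$$
By (\ref{disc}), $Q(\zeta)=e_1(x)^3\Delta(x)^2/\Pi(x)^3$. The constant term above is therefore
$(-1)^m$ times the coefficient of $(x_1x_2x_3)^{m+2}$ in $\Delta^2e_1^3\Pi^{m-1}$. A second use of
(\ref{square}) ends the proof.
\QED

\begin{Lemma}\label{second}
For $m\geq1$ one has $\langle e_1^3\,\Pi^{m-1}\rangle_m=B_m$.
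\end{Lemma}
\demo
Consider the Laurent polynomial
$$K=\frac{\Pi}{z_1z_2z_3}=\Big(1+\frac{z_1}{z_2}\Big)\Big(1+\frac{z_2}{z_3}\Big)\Big(1+\frac{z_3}{z_1}\Big)
=2+\sum_{\alpha\neq\beta}\frac{z_\alpha}{z_\beta}.$$
The coefficient $[z^\nu]K^{m-1}$ is unchanged when $\nu$ is permuted or negated. We name eight of these
coefficients after the value of $|\nu|^2/2$:
$$\begin{array}{llll}
c_0:(0,0,0),&c_1:(1,0,-1),&c_3:(2,-1,-1),&c_4:(2,0,-2),\\
c_7:(3,-1,-2),&c_9:(3,0,-3),&c_{12}:(4,-2,-2),&c_{13}:(4,-1,-3).
\end{array}$$
The number to be computed is $[z_1^3z_2^2z_3]\,\Delta e_1^3K^{m-1}$. One has
$e_1^3=s_{(1,1,1)}+2s_{(2,1)}+s_{(3)}$, and the products of $\Delta$ by these three Schur polynomials are
the alternants with exponents $(3,2,1)$, $(4,2,0)$ and $(5,1,0)$. Their respective contributions are
$$c_0-2c_1+2c_3-c_4,\qquad c_1-2c_3+2c_7-c_9,\qquad c_3-c_4-c_7+c_9+c_{12}-c_{13}.$$
Adding them with weights $1,2,1$ gives
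\begin{equation}\label{lattice}
\langle e_1^3\,\Pi^{m-1}\rangle_m=c_0-c_3-2c_4+3c_7-c_9+c_{12}-c_{13}.
\end{equation}

The derivation $\theta=z_1\partial_{z_1}+3z_2\partial_{z_2}$ acts diagonally on monomials and kills
$z_1^3z_2^{-1}z_3^{-2}$. So this monomial has coefficient zero in $\theta(K^m)=mK^{m-1}\theta(K)$, that is,
$$c_3-2c_4+3c_7-3c_9+2c_{12}-c_{13}=0 .$$
Subtracting this from (\ref{lattice}) leaves $c_0-2c_3+2c_9-c_{12}$.

On the other hand, put $b_k=\binom{m-1}{k}$. The $k$th determinant in (\ref{baxdet}) is
$$b_k^3-2b_{k-1}b_kb_{k+1}+b_{k+1}^2b_{k-2}+b_{k-1}^2b_{k+2}-b_{k-2}b_kb_{k+2}.$$
The product form of $K$ gives $K^{m-1}=\sum b_ib_jb_l\,z_1^{i-l}z_2^{j-i}z_3^{l-j}$. Summing the
determinants over $k$ therefore yields $B_m=c_0-2c_3+2c_9-c_{12}$ as well.
\QED

\subsection{The degree of a balanced scroll}

\begin{Theorem}\label{baxter}
Let $X=S(a,b)$ be a smooth surface scroll of degree $d=a+b\geq3$, with $|a-b|\leq1$. Then
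$\deg\rho_X$ is the number $B_{d-2}$ of Baxter permutations of $d-2$ letters.
\end{Theorem}
\demo
Say $a\leq b$, and put $m=d-2$. Then $2a\geq m+1$, so $q^{m+a}$ has only terms of degree larger than
$3m$. Since $\langle f\rangle_m$ depends only on the part of $f$ of degree $3m$, Theorem~\ref{main} gives
$\deg\rho_X=(-1)^m\langle h/(1-q)\rangle_m$. Apply Lemmas~\ref{first} and~\ref{second}.
\QED

\subsection{Scrolls of higher dimension}

Theorem~\ref{polar} and Proposition~\ref{subsheaves} hold for every $r$. In characteristic zero a polar
map is dominant exactly when the Hessian determinant is nonzero, so one has:

\begin{Corollary}
For a smooth rational normal scroll $X$ of any dimension, $\rho_X$ is generically finite if and only if
the Hessian determinant of $\Theta_E$ does not vanish identically.
\end{Corollary}

In particular, the scrolls of dimension $r\geq4$ found in \cite{DDP} for which $\rho_X$ is not
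generically finite give block Hankel determinants with vanishing Hessian.

The proof of Theorem~\ref{main} depends on the fact that $E(-1)/{\rm Im}\,R$ is a line bundle, so that
its subsheaves are parametrized by projective spaces. For $r\geq3$ one meets Quot schemes of a bundle
of rank $r-1$ instead, and we have not evaluated the resulting integrals.

\begin{Question}\rm
Is there a formula like that of Theorem~\ref{main} for $r\geq3$, in terms of symmetric functions in
$r+1$ variables?
\end{Question}

\begin{Question}\rm
Can the degrees of the unbalanced surface scrolls be described as the sizes of natural classes of Baxter
permutations?
\end{Question}

\end{document}
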